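\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\mathrm d}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
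\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Stability of equivariant bundles]{A short proof of stability for equivariant bundles\\ on the space of symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boralevi, Faenzi and Lella that certain $\SL_{n+1}(\C)$-equivariant matrices of linear forms on $\PP(S^d\C^{n+1})$ have constant corank $1$ and slope-stable kernel. The transposed matrix is an exterior derivative, which explains its corank. Stability follows from an elementary bound on the degree of invariant subsheaves of a trivial bundle.
\end{abstract}

\maketitle

\section*{Introduction}

Stable vector bundles of small rank on projective spaces are rare, and matrices of linear forms of constant rank are one of the few ways to produce them. Boralevi, Faenzi and Lella \cite{BFL} found a family of such matrices by regarding $\PP^N$ as the space of forms of degree $d$ in $n+1$ variables. Their kernels are $\SL_{n+1}(\C)$-equivariant bundles, of rank $N-1$ when $n=1$. The main theorem of \cite{BFL} says that the matrices have constant corank $1$ and that the bundles are stable.

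The method of \cite{BFL} is to restrict to the Veronese variety, and then to compute with explicit matrices if $n=1$, and with quiver representations of homogeneous bundles if $n\ge2$. The statement on the corank was later extended to all reductive groups by Boralevi, Faenzi and Fr\u{a}\c{t}il\u{a} \cite{BFF}, again by working on the closed orbit. Related equivariant matrices, whose bundles are homogeneous, were studied by Landsberg and Manivel \cite{LM}.

Our aim is to prove the whole theorem by elementary means. At the point given by a form $f$, the transposed matrix differentiates the rational functions $h/f^{m-1}$, so it has corank $1$ because only constants have zero differential. For $n\ge2$, differentiating once more exhibits the dual bundle as the \emph{image} of a matrix of linear forms between two irreducible representations. A single inequality, applied to the source and to the target, then gives stability. For $n=1$ the inequality we need comes from the Wronskian.

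Avoiding the Veronese variety also repairs the argument. For $n\ge2$, the arXiv version of \cite{BFL} derives stability from that of the restricted bundle, but this restriction is not always semistable, see Remark \ref{veronese}. All our references to \cite{BFL} are to that version; we have not compared it with the journal version.

\medskip

Here are the precise statements. Let $V$ be a complex vector space of dimension $n+1\ge2$ and put $G=\SL(V)$. Write $V_\lambda$ for the irreducible $G$-module of highest weight $\lambda$, and $\lambda_1,\ldots,\lambda_n$ for the fundamental weights, so that $V_k:=V_{k\lambda_1}=\Sym^kV$. If $n=1$ we set $\lambda_2=0$. We work on $\PP^N=\PP V_d$, where $\HH^0(\OO(1))=V_d$. For $d,m\ge2$, the inclusions
\[
V_{(md-2)\lambda_1+\lambda_2}\subset V_{(m-1)d}\ot V_d,\qquad V_{(m-1)d}\subset\Sym^{m-1}V_d,
\]
both of multiplicity one, define the equivariant maps $\Phi_{m,d}$ and $\Psi_{m,d}$ in the sequence
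\begin{equation}\label{seq}
0\to\W_{m,d}\to V_{(md-2)\lambda_1+\lambda_2}\ot\OO\xrightarrow{\Phi_{m,d}}V_{(m-1)d}\ot\OO(1)\xrightarrow{\Psi_{m,d}}\OO(m)\to0,
\end{equation}
where $\W_{m,d}:=\Ker\Phi_{m,d}$. We prove the following two results of \cite{BFL}.

\begin{mainthm}\label{general}
Let $n,d,m\ge2$. The sequence \eqref{seq} is exact, the matrix $\Phi_{m,d}$ has constant corank $1$, and $\W_{m,d}$ is a slope-stable $G$-equivariant vector bundle of rank
\begin{equation}\label{rank}
r=(md-1)\tbinom{md+n-1}{n-1}-\tbinom{(m-1)d+n}{n}+1.
\end{equation}
\end{mainthm}

\begin{mainthm}\label{binary}
The same conclusions hold for $n=1$ and $d,m\ge2$. In this case $\W_{m,d}$ has rank $d-1$ on $\PP^d$.
\end{mainthm}

In \S\ref{complex} we prove everything except stability, and we reduce stability to a statement about invariant subsheaves. That statement is proved for $n=1$ in \S\ref{two} and for $n\ge2$ in \S\ref{more}. In \S\ref{remarks} we discuss the Veronese variety and the scope of the method.

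\section{The equivariant complex}\label{complex}

In this section $n\ge1$ is arbitrary.

\subsection{Differential forms and exactness}

Let $S=\C[x_0,\ldots,x_n]$ be the ring of polynomial functions on $V$. Then $S_k\simeq V_k^*$, and the points of $\PP^N$ are the classes $[f]$ of non-zero forms $f\in S_d$. We write $\dd$ for the exterior derivative and $\iota$ for contraction with the Euler vector field. Giving degree $1$ to both $x_i$ and $\dd x_i$, we have Euler's formula $\iota\dd+\dd\iota=k$ on differential forms of degree $k$.

Let $A^p_k\subset S_{k-p}\ot\Lambda^pV^*$ be the space of $p$-forms of degree $k$ killed by $\iota$. It is an irreducible $G$-module for $1\le p\le n$ and $k>p$. Indeed, by Pieri's rule \cite[\S6.1]{FH}, $S_{k-p}\ot\Lambda^pV^*$ is the sum of the two Schur modules of $V^*$ of shapes $(k-p+1,1^{p-1})$ and $(k-p,1^p)$. The $\GL(V)$-map $\iota$ is non-zero and its target does not contain the second summand, so that summand is its kernel. We put
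\[
A=A^1_{md}\simeq V_{(md-2)\lambda_1+\lambda_2}^*,\qquad B=A^2_{(m+1)d}.
\]
Since $\iota$ maps the $1$-forms of degree $md$ onto $S_{md}$, we have
\begin{equation}\label{dimA}
\dim A=(n+1)\tbinom{md+n-1}{n}-\tbinom{md+n}{n}=(md-1)\tbinom{md+n-1}{n-1}.
\end{equation}

Consider the equivariant maps
\[
\OO(-m)\xrightarrow{\ \alpha\ }S_{(m-1)d}\ot\OO(-1)\xrightarrow{\ \beta\ }A\ot\OO\xrightarrow{\ \gamma\ }B\ot\OO(1)
\]
given at $f\in S_d$ by $\alpha_f(1)=f^{m-1}$ and
\begin{align*}
\beta_f(h)&=f\,\dd h-(m-1)h\,\dd f=f^m\,\dd(h/f^{m-1}),\\
\gamma_f(\omega)&=f\,\dd\omega-m\,\dd f\wedge\omega=f^{m+1}\,\dd(\omega/f^m).
\end{align*}
Euler's formula shows that $\beta_f$ and $\gamma_f$ take values in $A$ and $B$, and $\dd^2=0$ gives $\gamma\beta=0$. Set $\EE=\coker\beta$.

\begin{lem}\label{exact}
The sequence \eqref{seq} is exact, $\Phi_{m,d}$ has constant corank $1$, and $\EE$ and $\W_{m,d}$ are dual equivariant vector bundles, of rank $r$ given by \eqref{rank}.
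\end{lem}

\begin{proof}
For $f\ne0$, we have $\beta_f(h)=0$ if and only if $h/f^{m-1}$ is constant. Hence
\begin{equation}\label{dual}
0\to\OO(-m)\xrightarrow{\ \alpha\ }S_{(m-1)d}\ot\OO(-1)\xrightarrow{\ \beta\ }A\ot\OO\to\EE\to0
\end{equation}
is exact on every fibre, and $\EE$ is locally free. Its rank is $r$ by \eqref{dimA}. The transposes of $\beta$ and $\alpha$ are non-zero and equivariant, so by multiplicity one they equal $\Phi_{m,d}$ and $\Psi_{m,d}$ up to non-zero scalars. Thus \eqref{seq} is the dual of \eqref{dual}.
\end{proof}

\subsection{Invariant subsheaves}\label{invariant}

All sheaves are coherent, and $\mu=c_1/\rk$ denotes the slope of a sheaf of positive rank. A subsheaf $\FF$ of an equivariant bundle is \emph{invariant} if it equals its translate $g\FF$ for every $g\in G$. The next reduction is of a standard kind, compare \cite{Ro} and \cite[\S2.2]{BFL}. The cohomology group that finishes it also appears in \cite[Lemma 4.1]{BFL}.

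\begin{lem}\label{reduction}
If $\mu(\FF)<\mu(\EE)$ for every invariant subsheaf $\FF\subset\EE$ with $0<\rk\FF<r$, then $\EE$ and $\W_{m,d}$ are slope-stable.
\end{lem}

\begin{proof}
If $N=2$ then $(n,d)=(1,2)$ and $r=1$, so assume $N\ge3$. The maximal destabilizing subsheaf of $\EE$ is unique \cite[\S1.6]{HL}, hence invariant, so $\EE$ is semistable. In other words, the additive function $\delta=c_1-\mu(\EE)\rk$ is non-positive on subsheaves of $\EE$. As $\delta(\FF+\FF')+\delta(\FF\cap\FF')=\delta(\FF)+\delta(\FF')$, the subsheaves with $\delta=0$ are closed under finite sums and intersections.

Let $\FF$ be a non-zero subsheaf with $\delta(\FF)=0$, of minimal rank. We must show that $\rk\FF=r$. The sum of all translates of $\FF$ is invariant, and it is a finite sum by noetherianity. So it has $\delta=0$, and therefore rank $r$. Choose translates $\FF_1,\ldots,\FF_t$ whose sum has rank $r$, with $t$ minimal. Each $\FF_i\cap\sum_{j\ne i}\FF_j$ has $\delta=0$ and rank less than $\rk\FF$, so it vanishes. Thus $\bigoplus\FF_i$ is a subsheaf of $\EE$ with the same rank and degree. It agrees with $\EE$ outside a subset of codimension at least $2$, whence
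\[
\W_{m,d}\simeq\FF_1^*\oplus\cdots\oplus\FF_t^*.
\]
The summands are pull-backs of each other by automorphisms of $\PP^N$, so $t$ divides the dimension of $\HH^2(\W_{m,d}(-m))$. But with $\cZ=\im\Phi_{m,d}$, and since $m\ge2$ and $N\ge3$, the sequence \eqref{seq} gives
\[
\HH^2(\W_{m,d}(-m))\simeq\HH^1(\cZ(-m))\simeq\HH^0(\OO)=\C.
\]
Hence $t=1$. So $\EE$ is stable, and so is its dual.
\end{proof}

We will bound degrees by means of Pl\"ucker coordinates. Let $U$ be a $G$-module and let $\KK\subset U\ot\OO$ be an invariant subsheaf of rank $k>0$. Put $c=-c_1(\KK)$. The induced map $\OO(-c)\simeq(\Lambda^k\KK)^{**}\to\Lambda^kU\ot\OO$ is a non-zero polynomial map
\[
p\colon S_d\to\Lambda^kU,\qquad\text{homogeneous of degree }c.
\]
It is determined by $\KK$ up to a scalar, and $G$ has no non-trivial characters, so $p$ is equivariant. On a dense invariant open subset of $\PP^N$, the sheaf $\KK$ is a subbundle. There its fibres $K_f\subset U$ satisfy $K_{gf}=gK_f$, and $p(f)$ spans $\Lambda^kK_f$.

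\section{The case of binary forms}\label{two}

Here $n=1$. We use the classical fact that a covariant of degree $c$ of a binary form of degree $d$ has order at most $cd$.

\begin{lem}\label{wronski}
Let $U$ be an irreducible $\SL_2(\C)$-module of dimension $u$, and let $\KK\subset U\ot\OO$ be an invariant subsheaf of rank $k>0$. Then $-c_1(\KK)\ge k(u-k)/d$.
\end{lem}

\begin{proof}
Identify $U$ with $S_{u-1}$. The homogeneous Wronskian
\[
w\colon\Lambda^kS_{u-1}\to S_{k(u-k)},\qquad
h_1\wedge\cdots\wedge h_k\mapsto\det\left(\frac{\partial^{k-1}h_i}{\partial x_0^{k-j}\,\partial x_1^{j-1}}\right)_{1\le i,j\le k}
\]
is $G$-linear. By Euler's formula, setting $x_0=1$ turns it into a non-zero constant multiple of the usual Wronskian, so it does not vanish when the $h_i$ are independent. With $p$ and $c$ as in \S\ref{invariant}, the composition $w\circ p$ therefore defines a non-zero, hence surjective, $G$-linear map $\Sym^cS_d\to S_{k(u-k)}$. Comparing highest weights gives $cd\ge k(u-k)$.
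\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
By \eqref{dual}, $\EE$ has rank $d-1$ and first Chern class $(m-1)(d-1)$. Let $\FF\subset\EE$ be invariant of rank $s$, with $0<s<d-1$. Its preimage $\KK\subset A\ot\OO$ is invariant of rank $k=(m-1)d+s$. The quotient $\EE/\FF=(A\ot\OO)/\KK$ has rank $\dim A-k$ and first Chern class $-c_1(\KK)$, so Lemma \ref{wronski} gives
\[
\mu(\EE/\FF)\ge k/d>m-1=\mu(\EE).
\]
Hence $\mu(\FF)<\mu(\EE)$, and Lemmas \ref{exact} and \ref{reduction} give the theorem.
\end{proof}

\section{The general case}\label{more}

Now $n\ge2$, so that $B$ is irreducible too. We first embed $\EE$ in $B\ot\OO(1)$, and then prove a substitute for Lemma \ref{wronski}.

\subsection{Closed forms are exact}

The following lemma is an instance of the classical description of closed rational $1$-forms, see \cite{CM}. We prove it by the usual reduction of the order of the pole.

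\begin{lem}\label{embedding}
The map of sheaves $\EE\to B\ot\OO(1)$ induced by $\gamma$ is injective.
\end{lem}

\begin{proof}
As $\EE$ is locally free, it suffices to show $\Ker\gamma_f=\im\beta_f$ for one form $f$. We take $f=x_0^d+\cdots+x_n^d$ and argue by induction on $m$, allowing $m=1$.

Let $\omega=\sum\omega_i\,\dd x_i\in A^1_{md}$ satisfy $\gamma_f(\omega)=0$. Then $f$ divides $\dd f\wedge\omega$, so
\[
x_0^{d-1}\omega_i=x_i^{d-1}\omega_0\quad\text{in }S/(f),\qquad i=1,\ldots,n.
\]
Since $f$ is monic in $x_2$, the ring $S/(f)$ is free over $\C[x_0,x_1]$, and $x_0^{d-1},x_1^{d-1}$ is a regular sequence in it. The equation for $i=1$ thus shows that $x_0^{d-1}$ divides $\omega_0$ in $S/(f)$. Cancelling $x_0^{d-1}$ in all the equations, we get $\omega\equiv h\,\dd f \pmod f$ for some $h\in S_{(m-1)d}$.

If $m=1$, then $\omega=h\,\dd f$ for degree reasons, and $\iota\omega=0$ forces $\omega=0$. If $m\ge2$, then
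\[
\omega+\tfrac1{m-1}\beta_f(h)=f\omega'
\]
with $\omega'\in A^1_{(m-1)d}$, and $\omega'/f^{m-1}$ is closed. By induction $\omega'/f^{m-1}=\dd(h'/f^{m-2})$ for some $h'\in S_{(m-2)d}$. This means $f\omega'=\beta_f(fh')$, so $\omega\in\im\beta_f$.
\end{proof}

\subsection{A degree bound}

Irreducibility forces the fibres of an invariant subsheaf to move, and this costs degree. To measure the motion we compare a subspace with its translates through orthogonal projectors, a device known from the theory of dimension expanders \cite{LZ}. General translates of subspaces of irreducible representations are also used to prove stability in \cite{WW}, for sheaves on moduli spaces of bundles.

\begin{lem}\label{bound}
Let $U$ be an irreducible $G$-module of dimension $u$, and let $\KK\subset U\ot\OO$ be an invariant subsheaf of rank $k>0$. Then $-c_1(\KK)\ge k(u-k)/u$.
\end{lem}

\begin{proof}
Keep the notation of \S\ref{invariant}, and fix a point $[f]$ near which $\KK$ is a subbundle. Give $U$ a Hermitian product invariant under $\SU(n+1)$, and let $P$ be the orthogonal projector onto $K_f$. Then $P_g=gPg^{-1}$ is the orthogonal projector onto $K_{gf}$, for $g\in\SU(n+1)$. This group acts irreducibly on $U$, so by Schur's lemma the average of $P_g$ is the scalar $k/u$. Hence $\tr(PP_g)\le k^2/u$ for some $g$. If $e_1,\ldots,e_k$ is an orthonormal basis of $K_f$ extending one of $K_f\cap K_{gf}$, we find
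\[
\dim(K_f\cap K_{gf})\le\sum_i\|P_ge_i\|^2=\tr(PP_g)\le k^2/u.
\]

Let $C$ be a complement of $K_f\cap K_{gf}$ in $K_f$, and choose a linear projection $\pi\colon U\to K_{gf}$ which kills $C$. Then $\Lambda^k\pi\circ p$ is a homogeneous polynomial of degree $c$, and it does not vanish at $gf$. Near $[f]$ it is, up to a unit, the determinant of the map of rank $k$ bundles $\pi\colon\KK\to K_{gf}\ot\OO$. This map kills $C$ at $[f]$, so its determinant vanishes there to order at least $\dim C$. The order of vanishing of a non-zero polynomial is at most its degree, hence $c\ge\dim C\ge k-k^2/u$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

We have $r<\dim A$ because $\beta\ne0$, and $r\le\dim B$ by Lemma \ref{embedding}. Let $\FF\subset\EE$ be invariant of rank $s$, with $0<s<r$. Lemma \ref{bound}, applied to $\FF(-1)\subset B\ot\OO$, gives
\[
\mu(\FF)\le1-\frac{\dim B-s}{\dim B}=\frac s{\dim B}\le\frac sr.
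\]
Applied to the kernel of $A\ot\OO\to\EE/\FF$, which has rank $\dim A-(r-s)$, it gives
\[
\mu(\EE/\FF)\ge1-\frac{r-s}{\dim A}>1-\frac{r-s}r=\frac sr.
\]
Thus $\mu(\FF)<\mu(\EE/\FF)$, that is, $\mu(\FF)<\mu(\EE)$. Lemmas \ref{exact} and \ref{reduction} now give the theorem.\qed

\section{Further remarks}\label{remarks}

Neither of the following remarks is needed for the proofs above.

\begin{rem}\label{veronese}
Let $n\ge2$ and let $v\colon\PP^n\to\PP^N$, $[\ell]\mapsto[\ell^d]$, be the Veronese map. The argument of \cite[\S3.4]{BFL} goes through the stability of $v^*\W_{m,d}$, which fails in general. Indeed,
\[
\gamma_{\ell^d}(\omega)=\ell^{d-1}\bigl(\ell\,\dd\omega-md\cdot\dd\ell\wedge\omega\bigr).
\]
The expression in parentheses is linear in $\ell$ and vanishes on $\im\beta_{\ell^d}$. It is non-zero for $\ell=x_0$ and $\omega=x_1^{md-2}(x_1\dd x_2-x_2\dd x_1)$. One of its coordinates is therefore a non-zero map $v^*\EE\to\OO_{\PP^n}(1)$, so $v^*\EE$ cannot be semistable if its slope $d\mu(\EE)$ exceeds $1$. For $n=d=2$, the sequence \eqref{dual} gives $r=2m^2+m$ and $c_1(\EE)=2m^2-2m$. This slope is then $(4m-4)/(2m+1)$, which exceeds $1$ for all $m\ge3$.
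\end{rem}

\begin{rem}
The proof of Lemma \ref{bound} works for any complex reductive group acting linearly on a projective space, with a maximal compact subgroup in place of $\SU(n+1)$. So do the two estimates in the proof of Theorem \ref{general}, except that the strict inequality may become weak. Hence the image of any non-zero equivariant matrix of linear forms $U\ot\OO\to U'\ot\OO(1)$, with $U$ and $U'$ irreducible, is slope-semistable, whether or not the rank is constant.
\end{rem}

\end{document}
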